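\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathbb T}\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}\newcommand{\rb}{\overline\rho}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Fitt}{Fitt}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{de}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{Integral period relations and cyclotomic twists}
\author{Claude}
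\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a simpler proof of the integral period relations of Tilouine and Urban
for the real or imaginary quadratic base change of an elliptic newform, and of
the resulting formula for Hida's congruence ideal. The theorems of
Cornut--Vatsal and Chida--Hsieh are replaced by a short computation with modular
symbols whose denominators are powers of $3$. The local hypotheses required by
those theorems are no longer needed.
\end{abstract}
\maketitle

\section{Introduction}

An integral period relation asserts that an automorphic cohomology class, once
divided by periods coming from a smaller group, is primitive in the integral
cohomology. To prove it, one has

1) to show that the divided class is integral;

2) to find a cycle on which it does not vanish modulo $p$.

For the quadratic base change of an elliptic newform, this was done by Tilouine
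and Urban \cite{TU}. Their first step uses a linear form of Hida \cite{H99}.
Their second step uses the non-vanishing modulo $p$ of anticyclotomic
$L$-values, due to Cornut, Vatsal and Chida--Hsieh. That theorem rests on
Ratner's theorem, an explicit Waldspurger formula and a comparison with
quaternionic periods. Later, Lv and Xie \cite{LX} compared canonical periods of
ordinary Hilbert forms by means of the anticyclotomic main conjecture, and
Ricoul \cite{Ri} proved one divisibility for $\GL_3$. Our purpose is to carry
out the second step with classical modular symbols.

\medskip
Let $f=\sum a_mq^m\in S_k(\Gamma_0(N))$ be a normalized newform of even weight
$k\geq2$. Let $F$ be a quadratic field with character $\alpha$ of conductor $D$,
and let $f_F$ be the normalized base change of $f$. We identify
$\overline\Q_p$ with $\C$ and write $A\sim B$ when $A/B$ is a $p$-adic unit. Let
$\cO$ be the valuation ring of a large enough $p$-adic field, with uniformizer
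$\varpi$ and residue field $\F$. Let $\rho$ be the $p$-adic representation of the
absolute Galois group $\Gamma_\Q$ attached to $f$, and $\rb$ its reduction. Our
standing hypothesis is

\medskip
(H) $p>k-2$, $p\nmid 6ND\cdot\#(\cO_F/N\cO_F)^\times$, and $\rb|_{\Gamma_F}$ is
absolutely irreducible.

\medskip
The last condition says that $f_F$ is not Eisenstein at $p$. The periods below
are those of \cite{TU}; they are recalled in Sections \ref{manin} and
\ref{forms}.

\begin{thm}\label{real}
Assume (H) and that $F$ is real. For $\epsilon=(+,-)$ or $(-,+)$, we have
$$\Omega^\epsilon_{f_F}\sim\Omega_f^+\Omega_f^-.$$
\end{thm}

\begin{thm}\label{imag}
Assume (H) and that $F$ is imaginary. Then $u_1(f_F)\sim\Omega_f^+\Omega_f^-$.
\end{thm}

Let $\eta_f$ be the congruence ideal of $f$. Let $\eta_{f_F}$ and
$\eta_f^\sharp$ be the cohomological congruence ideals of $f_F$ relative to all
other forms and to the forms which are not base changes (Section \ref{cong}).
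They are computed in the $\epsilon$-part of $H^2$ if $F$ is real, with
$\epsilon$ as above, and in $H^1$ if $F$ is imaginary.

\begin{thm}\label{hida}
Assume (H) and $(N,D)=1$. Then $\eta_{f_F}=\eta_f\cdot\eta_f^\sharp$, and
$$\eta_f^\sharp\sim\frac{\Gamma(k)L(\Ad f\otimes\alpha,1)}{\pi^{k+1}\Omega_f^+\Omega_f^-}
\quad(F\text{ real}),\qquad
\eta_f^\sharp\sim\frac{\Gamma(k)L(\Ad f\otimes\alpha,1)}{\pi^{k}u_2(f_F)}
\quad(F\text{ imaginary}).$$
\end{thm}

\begin{rem}
In \cite{TU} these results require a further local hypothesis, called (CV). For
$F$ imaginary they also require $p>k$ and a parity condition on the inert primes
dividing $N$. The consequences for Selmer groups are drawn there from Theorem
\ref{hida} and $R=\T$ theorems; we do not repeat that deduction.
\end{rem}

The idea is to use the factorization
$L(f_F,\chi\circ N_{F/\Q},1)=L(f,\chi,1)L(f,\alpha\chi,1)$. We need a single
Dirichlet character $\chi$ for which both normalized factors are units. We prove
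that almost every $\chi$ of $3$-power conductor has this property (Theorem
\ref{nonvan}). The main external input to that proof is Vaserstein's theorem on
elementary matrices over $\Z[1/\ell]$. When $F$ is real, these twists only
detect the signs $(+,+)$ and $(-,-)$. We pass to the mixed signs by a short
argument with the Galois action on the cohomology of the Hilbert surface. We use
no vanishing theorem of Caraiani--Scholze type and no freeness result over the
Hecke algebra of $F$.

The closest earlier result to Theorem \ref{nonvan} is due to He and Yan
\cite[Theorems 1.5 and 1.12]{HY}, following a programme of Sun and Kim--Sun.
They treat weight $2$ and even characters, and mention extensions to twists and
to higher weight without pursuing them. Their proof uses the congruence subgroup
property and a splitting theorem for adelic central extensions; we do not use
their results. As in their work, we begin with the trace argument which goes
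back to Washington \cite{Wa}, and the prime $3$ is useful because the torsion of
$\Z_3^\times$ is $\{\pm1\}$. The use of $\SL_2(\Z[1/\ell])$ goes back to Ihara,
and the reduction to scalar-valued symbols to Ash and Stevens \cite{AS}. Our
treatment of step 1) is the argument of \cite{H99,TU}, rewritten without
congruence modules. Galois actions and partial Frobenius morphisms were used to
control Hilbert modular cohomology in \cite{Dim} and \cite{Ne}.

\medskip
Section \ref{symbols} contains the non-vanishing argument in an abstract form.
Section \ref{classical} applies it to $f$ and collects what we need about the
Hecke algebra. Section \ref{base} proves two divisibilities, for real and
imaginary fields together. Section \ref{proofs} deduces the three theorems.

\section{The formalism of symbols modulo $p$}\label{symbols}

In this section $\F$ is any finite field of characteristic $p\geq5$. We put
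$u(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and $(c,d)$
denotes the bottom row of the matrix under consideration.

\subsection{Definition and first properties}

\begin{de}
A symbol of level $M$ is a function $\phi\colon\mathbb P^1(\Q)\to\F$ with
$\phi(\infty)=0$ and the following properties.
\begin{itemize}
\item[(S1)] There is a character $\kappa$ modulo $M$ such that
$\phi(\gamma x)-\phi(\gamma y)=\kappa(d)(\phi(x)-\phi(y))$ for all
$\gamma\in\Gamma_0(M)$.
\item[(S2)] For each prime $r$, there are $b_r,c_r\in\F$ with
$\sum_{j\bmod r}\phi(\frac{x+j}r)=b_r\phi(x)-c_r\phi(rx)$.
\item[(S3)] For each multiple $M'$ of $M$, some prime $r\equiv1\bmod M'$
satisfies $b_r\neq r+c_r$.
\end{itemize}
\end{de}

We may replace $M$ by any multiple, and we always assume $p\mid M$. By (S1) we
have $\phi(x+1)=\phi(x)$. If $\gamma\in\Gamma_0(MQ^2)$ and $w\in Q^{-1}\Z$, then
$u(w)\gamma u(-d^2w)$ lies in $\Gamma_0(M)$ and its lower right entry is $d$
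modulo $M$. Hence
\begin{equation}\label{shift}
\phi(\gamma x+w)-\phi(\gamma y+w)=\kappa(d)\bigl(\phi(x+d^2w)-\phi(y+d^2w)\bigr).
\end{equation}
Applying (S1) to the unipotent matrices fixing $y=0$, we see that $\phi(x)$
depends only on $1/x$ modulo $M\Z$. Thus, for a prime $\ell$ and
$x\in\Q^\times$ with $\ord_\ell x\leq-\ord_\ell M$, there is an $e\geq1$ such that
\begin{equation}\label{periodic}
\phi(x/\ell^{ej})=\phi(x)\qquad\text{for all }j\geq0 .
\end{equation}
Indeed, if $a$ is the numerator of $x$, it suffices that $\ell^e\equiv1$ modulo
the prime-to-$\ell$ part of $aM$.

\subsection{Cusps with $\ell$-power denominator}

Let $\ell\neq p$ be a prime and $R=\Z[1/\ell]$. By a theorem of Vaserstein
\cite{Va} (see also \cite{Li}), the group $G$ of matrices in $\SL_2(R)$ which
are upper unipotent modulo $MR$ is generated by the $u(t)$ and the transposes of
the $u(Mt)$, for $t\in R$.

\begin{lem}\label{rigid}
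If a symbol $\phi$ takes the same value $C$ at all elements of $R$ with large
enough denominator, then $\phi=0$.
\end{lem}

\begin{proof}
We may assume $\ell\mid M$. Let
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ and
$g'=gu(t)$ with $t\in R$, and suppose that the cusps $g(0)$ and $g'(0)$ are
non-zero. We claim that
\begin{equation}\label{edge}
\phi(g(0)/\ell^j)=\phi(g'(0)/\ell^j)\qquad\text{for large }j.
\end{equation}
As $a\equiv1\bmod pR$, we can write $a=\ell^sa_0$ with $a_0$ an integer prime to
$\ell$. For large $j$, choose $\gamma\in\Gamma_0(M)$ with first column
$(a_0,\ell^{j-s}c)$. Then
$$\begin{pmatrix}1&0\\0&\ell^j\end{pmatrix}g
=\gamma\begin{pmatrix}\ell^s&b'\\0&\ell^{j-s}\end{pmatrix},
\qquad b'\in R,\quad a_0b'\in b+\ell^{j-s}\Z .$$
Since $b\neq0$, we get $\ord_\ell b'=\ord_\ell b$ for large $j$. So
$g(0)/\ell^j=\gamma v$, where $v=b'\ell^{s-j}\in R$ has large denominator. The
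same $\gamma$ serves for $g'$, and \eqref{edge} follows from (S1).

Right multiplication by a lower unipotent matrix does not change $g(0)$. Write
any $g\in G$ as a word in the generators, with partial products
$1=g_0,g_1,\dots,g_h=g$. Choose $w\in\Z$ such that no $g_i(0)+w$ is zero.
Applying \eqref{edge} along the sequence $u(w)g_i$ gives
$$\phi\bigl((g(0)+w)/\ell^j\bigr)=\phi(w/\ell^j)=C\qquad\text{for large }j.$$
Take $g=\gamma u(v)$, where $\gamma\in\Gamma_1(M)$ and $v\in R$ has large
denominator. Then $g(0)=\gamma v$ and $\ord_\ell(\gamma v+w)\leq-\ord_\ell M$.
So \eqref{periodic} gives $\phi(\gamma v)=C=\phi(v)$. By (S1), $\phi$ is
invariant under $\Gamma_1(M)$.

For a prime $r\equiv1\bmod M$, the cusps $(x+j)/r$ and $rx$ are
$\Gamma_1(M)$-equivalent to $x$. Now (S2) reads $(b_r-r-c_r)\phi=0$, and (S3)
gives $\phi=0$.
\end{proof}

\begin{lem}\label{deplete}
If $\phi$ is a non-zero symbol, then
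$x\mapsto\phi(x)-\ell^{-1}\sum_{j\bmod\ell}\phi(x+j/\ell)$ is non-zero.
\end{lem}

\begin{proof}
Otherwise (S2) gives $\ell\phi(x)=b_\ell\phi(\ell x)-c_\ell\phi(\ell^2x)$. By
induction on $j$, $\phi$ is invariant under translation by $\ell^{-j}\Z$. It is
then constant on $R$, contrary to Lemma \ref{rigid}.
\end{proof}

\subsection{Characters of $3$-power conductor}

\begin{pro}\label{three}
Let $\phi$ be a non-zero symbol with $b_3=c_3=0$ and
$\phi(-x)=\varepsilon\phi(x)$, where $\varepsilon=\pm1$. Among the primitive
characters $\chi\colon(\Z/3^\nu)^\times\to\overline\F^\times$ with $\nu\geq1$ and
$\chi(-1)=\varepsilon$, only finitely many satisfy
$\sum_a\chi(a)\phi(a/3^\nu)=0$.
\end{pro}

\begin{proof}
Suppose that infinitely many do. Let $\zeta\in\overline\F^\times$ have order
$3^m$, with $m\geq1$ so large that $\F(\zeta)$ has no element of order
$3^{m+1}$. For $t$ modulo $3^m$, put
$$\phi_t(x)=3^{-m}\sum_{j\bmod3^m}\zeta^{-tj}\phi(x+j/3^m),
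\qquad\text{so that}\quad\phi_t(x+j/3^m)=\zeta^{tj}\phi_t(x).$$
As $b_3=c_3=0$, we have $\phi_t=0$ for $3\mid t$. So $\phi$ is the sum of the
$\phi_t$ with $3\nmid t$. By \eqref{shift},
\begin{equation}\label{law}
\phi_{td^2}(\gamma x)-\phi_{td^2}(\gamma y)=\kappa(d)(\phi_t(x)-\phi_t(y))
\qquad\text{for }\gamma\in\Gamma_0(3^{2m}M).
\end{equation}

\emph{Step 1: taking a trace.} Let $\chi$ be one of our characters, with
$\nu\geq4m+2\ord_3M$. Define $\xi\in(\Z/3^m)^\times$ by
$\chi(1+3^{\nu-m}j)=\zeta^{-\xi j}$. The extension $\F(\chi)/\F(\zeta)$ has
$3$-power degree. The value $\chi(x)$ lies in $\F(\zeta)$ if
$x\equiv\pm1\bmod3^{\nu-m}$, and it has trace zero otherwise. Multiply the
vanishing sum by $\chi(a)^{-1}$, for a fixed unit $a$, and take the trace. The
two signs contribute equally, so $\sum_j\zeta^{-\xi j}\phi(a/3^\nu+aj/3^m)=0$.
In other words,
\begin{equation}\label{zero}
\phi_t(a/3^\nu)=0\qquad\text{whenever }ta\equiv\xi\bmod3^m .
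\end{equation}
Let $M_0$ be the prime-to-$3$ part of $M\cdot(3^m)!$. By the pigeonhole
principle, \eqref{zero} holds with the same $\xi$ for two exponents $\nu$ and
$\nu'$ such that $\nu'\geq\nu+m$ and $3^{\nu'-\nu}\equiv1\bmod M_0$.

\emph{Step 2: moving two cusps at once.} Let $s$ be an integer with
$1\leq2s-\nu\leq m$, and let $a,t$ be prime to $3$. We show that $\phi_t$
vanishes at $v=a/3^s$. Choose $0<b<3^m$ with $b\equiv ta^2/\xi\bmod3^m$, and put
$$a'=a+3^{\nu-s}b,\qquad v'=a'/3^s=v+b/3^{2s-\nu},$$
$$w=(3^{\nu'-\nu}-1)/b,\qquad c=3^sw,\qquad d=3^{\nu-s}-aw.$$
The integers $c$ and $d$ are coprime and $3^{2m}M\mid c$. So they form the bottom
row of some $\gamma\in\Gamma_0(3^{2m}M)$. We have
$$ca+3^sd=3^\nu,\qquad ca'+3^sd=3^{\nu'},$$
so $\gamma v$ and $\gamma v'$ have denominators $3^\nu$ and $3^{\nu'}$.

Now compute modulo $3^m$, noting that $\nu-s\geq m$. We find $w\equiv-1/b$ and
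$d\equiv a/b$, and both numerators are congruent to $a/d\equiv b$. Since
$td^2b\equiv\xi$, \eqref{zero} shows that $\phi_{td^2}$ vanishes at $\gamma v$
and at $\gamma v'$. By \eqref{law}, $\phi_t(v')=\phi_t(v)$. But $\phi_t(v')$ is
$\phi_t(v)$ times a root of unity of order $3^{2s-\nu}>1$. Hence $\phi_t(v)=0$.

\emph{Step 3: conclusion.} Sum over $t$ and let $m$ grow. The set of $s>0$ such
that $\phi(a/3^s)=0$ for all $a$ prime to $3$ contains arbitrarily long
intervals. It therefore meets every infinite arithmetic progression. By
\eqref{periodic}, it contains every $s>\ord_3M$. Lemma \ref{rigid} gives
$\phi=0$, a contradiction.
\end{proof}

\section{Periods and congruences for classical cusp forms}\label{classical}

\subsection{Manin periods and twisted $L$-values}\label{manin}

Put $n=k-2$. Let $V_n$ be the module of homogeneous polynomials of degree $n$ in
$X,Y$ over $\cO$, twisted so that the centre of $\GL_2$ acts trivially. Since
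$p>n$, its reduction is irreducible under $\SL_2(\F_p)$, and the invariant
pairing with $\langle(X-zY)^n,(X-z'Y)^n\rangle=(z-z')^n$ is perfect. All the
resulting Poincar\'e pairings are written $[\,,]$.

We write $T_\ell$ also for the operator $U_\ell$ when $\ell\mid N$. Let $\T$ be
the localization of the full Hecke algebra of $S_k(\Gamma_0(N))$ over $\cO$ at
the maximal ideal $\m$ of $f$. As $\m$ is not Eisenstein,
$$H=H^1_c(Y_0(N),V_n)_\m=H^1(Y_0(N),V_n)_\m .$$
The elements of $H$ may be viewed as $V_n$-valued modular symbols. Let
$\omega_f^\pm$ be the components of the class of $f(z)(X-zY)^ndz$ under complex
conjugation. Let $\delta_f^\pm$ be a basis of the $f$-eigenspace of $H^\pm$. The
Manin periods are defined by $\omega_f^\pm=\Omega_f^\pm\delta_f^\pm$. We label
the signs so that the coefficient of $X^n$ in $\delta_f^+\{x,\infty\}$ is an even
function of $x$.

Let $\beta$ be a real Dirichlet character, not necessarily primitive, of modulus
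$Q$ prime to $p$. Put $f_\beta=\sum\beta(m)a_mq^m$.

\begin{thm}\label{nonvan}
For all but finitely many primitive characters $\chi$ of $3$-power conductor,
$$L(f_\beta,\chi,1)\sim\pi\,\Omega_f^{\beta\chi(-1)}.$$
\end{thm}

\begin{proof}
We may assume $3\mid Q$ and $\mu_Q\subset\cO$. Put
$$\phi^\pm_\beta(x)=\frac1{2\Omega_f^{\pm\beta(-1)}}
\Bigl(\int_x^{i\infty}\pm\int_{-x}^{i\infty}\Bigr)f_\beta(z)\,dz\pmod\varpi .$$
The analogous function $\phi^\pm$ for $f$ is the reduction of the coefficient of
$X^n$ in $\delta_f^\pm\{x,\infty\}$. It satisfies (S1) with $M=pN$ and
$\kappa(d)=d^n$. It is non-zero, because the values of $\delta_f^\pm$ span a
non-zero $\Gamma_0(N)$-stable subspace of $V_n/\varpi$, hence all of it.

Fourier inversion gives $f_\beta(z)=\sum_{j\bmod Q}\hat\beta(j)f(z+j/Q)$ with
$\hat\beta(j)\in\cO$, and $\hat\beta(dj)=\beta(d)\hat\beta(j)$ for units $d$. So
$\phi_\beta^\pm(x)=\sum_j\hat\beta(j)\phi^{\pm\beta(-1)}(x+j/Q)$ is well defined.
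By \eqref{shift} it satisfies (S1) with $M=pNQ^2$. The Hecke relations for
$f_\beta$ give (S2), with $b_r=\beta(r)a_r$, and with $c_r=r^n$ if $r\nmid NQ$
and $c_r=0$ otherwise.

If (S3) failed, $\rb$ would have trace $2$ and determinant $1$ on some
$\Gamma_{\Q(\mu_{M'})}$. The image of this group would be a normal $p$-subgroup
of the image of $\rb$, hence trivial by irreducibility. Then $\rb$ would have
abelian image, which (H) excludes. So $\phi_\beta^\pm$ is a symbol.

Apply Lemma \ref{deplete} successively at the primes dividing $Q$. This shows
that the two symbols $\phi^\pm_{\beta^2}$ are non-zero. Since
$f_{\beta^2}=(f_\beta)_\beta$, the symbol $\phi^{\pm\beta(-1)}_{\beta^2}$ is a
combination of translates of $\phi_\beta^\pm$. Hence $\phi_\beta^\pm\neq0$. The
theorem now follows from Proposition \ref{three} and the formula
$$\sum_a\overline\chi(a)\int_{a/3^\nu}^{i\infty}f_\beta(z)\,dz
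=\frac{i\,G(\overline\chi)}{2\pi}L(f_\beta,\chi,1),$$
in which the Gauss sum is a $p$-adic unit.
\end{proof}

\subsection{The Hecke algebra}

The operator $T_p$ is not needed to generate the Hecke algebra in even weight at
most $p+1$. Otherwise, by duality, some non-zero cusp form modulo $\varpi$ would
be a power series in $q^p$. Its filtration would be divisible by $p$ \cite{Ka},
hence zero, which is impossible.

Let $e_f\in\T[1/p]$ be the idempotent of $f$, and put
$\eta_f=[\delta_f^+,\delta_f^-]$. The next lemma is well known.

\begin{lem}\label{eta}
We have $\eta_fe_f\in\T$, and $\eta_f$ generates the congruence ideal of $f$.
\end{lem}

\begin{proof}
We use that $H^\pm$ is cyclic, hence free of rank one, over $\T$. For $k<p$ this
is the multiplicity one theorem at a non-Eisenstein maximal ideal of level prime
to $p$ \cite[Theorem 2.1]{FJ}. The case $k=p+1$ is treated below. Let $x$ be a
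basis of $H^+$ and write $\delta_f^+=tx$. Then $t=\lambda e_f$, where $\lambda$
generates the congruence ideal, and $\eta_f=\lambda[x,\delta_f^-]$. The last
factor is a unit by Poincar\'e duality.

Let $k=p+1$. Then $\kappa=1$, so taking the coefficient of $X^n$ embeds
$(H/\varpi)[\m]$ in $H^1(X_0(Np),\F)[\m']$, compatibly with signs. Here $\m'$ is
the ideal of weight two with the same eigenvalues as $\m$. By duality, it
suffices to show that each $H^1(X_0(Np),\cO)^\pm_{\m'}$ is cyclic. If $a_p$ is a
unit, $\m'$ is ordinary and $p$-distinguished, and this is
\cite[Theorem 2.1(ii)]{Wi}. If not, only forms old at $p$ occur at $\m'$. By
Ihara's lemma \cite{Rib}, the module is then spanned by the images of the two
degeneracy maps from level $N$. They satisfy
$\mathrm{pr}_2^*=\mathrm{pr}_1^*T_p-U_p\mathrm{pr}_1^*$. So it is generated by
$\mathrm{pr}_1^*$ of a generator in weight two and level $N$.
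\end{proof}

\begin{lem}\label{gen}
\begin{itemize}
\item[(i)] The $\cO$-algebra $\T$ is generated by the $T_\ell$ with $\ell\neq p$
not inert in $F$.
\item[(ii)] Let $g$ be a newform occurring in $S_k(\Gamma_0(N))$ with
$\rb_g\cong\rb$, and let $\ell\neq p$ be inert. Then $T_\ell$ has an eigenvalue
congruent to $a_\ell$ on the $g$-isotypic subspace.
\end{itemize}
\end{lem}

\begin{proof}
Let $\T'$ be the subalgebra in (i), and let $\tr\colon\Gamma_\Q\to\T$ be the
trace of the Galois representation. By Chebotarev's theorem,
$\tr(\Gamma_F)\subset\T'$. For $\sigma,\tau\notin\Gamma_F$ we get
$$\tr(\sigma)\tr(\tau)=\tr(\sigma\tau)+\det\rho(\tau)\tr(\sigma\tau^{-1})\in\T'.$$
As $\rb\not\cong\rb\otimes\alpha$, we can choose $\tau$ with $\tr(\tau)$ a unit.
Its square lies in $\T'$, so it does too, by Hensel's lemma. Thus $\T'$ contains
all traces. It remains to consider inert primes $\ell\mid N$. For these, (H)
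gives $\ell^2\not\equiv1\bmod p$.

Suppose $\ell\,\|\,N$. The operator $T_\ell$ is a root of the characteristic
polynomial of a Frobenius lift. This polynomial has coefficients in $\T'$ and
distinct residual roots $a_\ell$ and $\ell a_\ell$. Hence $T_\ell\in\T'$. If $g$
is old at $\ell$, both roots occur as eigenvalues. If $g$ is new at $\ell$, then
$(1+\ell)a_\ell(g)\equiv(1+\ell)a_\ell$. This gives (ii).

Suppose $\ell^2\mid N$. If the inertia group $I_\ell$ had invariants in $\rb$,
then $\rho(I_\ell)$ would be a pro-$p$ group, since $\det\rho$ is unramified at
$\ell$. The eigenvalues of a generator would have order dividing $\ell^2-1$, so
they would equal $1$. This would force $\ord_\ell N\leq1$. Hence $I_\ell$ has no
invariants in any $\rho_g$. The Swan conductor depends only on $\rb$, so every
$g$ is new at $\ell$, and $T_\ell=0$.
\end{proof}

\section{The quadratic base change}\label{base}

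\subsection{Cohomology classes and their periods}\label{forms}

Let $\n$ be the conductor of $f_F$, let $a(\mathfrak a)$ be its Fourier
coefficients, and let $\mathfrak d$ be the different of $F$. With $K_\infty$ a
maximal connected compact subgroup at infinity, put
$$X_F=\PGL_2(F)\backslash\PGL_2(\A_F)/U_0(\n)K_\infty,\qquad V=V_n\otimes V_n.$$
Thus the central character is trivial throughout. Using $\GL_2$ gives the same
periods, since the components of that space cover those of $X_F$ with $2$-power
degree.

The orbifold $X_F$ has dimension $d+2$, where $d=2$ if $F$ is real and $d=1$ if
$F$ is imaginary. Its isotropy groups have order prime to $p$, as $p\nmid6D$. So
$H^d(X_F,V)$ and $H^2_c(X_F,V)$ are dual modulo torsion. Let $\m_F$ be the
maximal ideal of $f_F$ in the algebra of all $T_\fl$ with $\fl\nmid p$. The
boundary cohomology is Eisenstein (see \cite[\S4]{NT}), so cohomology with and
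without compact supports agree at $\m_F$. We write $H_F^j$ for this localization
modulo torsion.

For $\xi\in F^\times$ with conjugates $\xi_1,\xi_2$, put
$$W_\xi=e^{2\pi i(\xi_1z_1+\xi_2z_2)}(X_1-z_1Y_1)^n(X_2-z_2Y_2)^n\,dz_1\wedge dz_2.$$
The classes of $f_F$ are normalized by the following expansions on the identity
component, where $\xi$ runs over $\mathfrak d^{-1}\setminus\{0\}$.

If $F$ is real, take $z_j=x_j+i\,\mathrm{sgn}(\xi_j)y_j$. The two partial complex
conjugations have four eigenclasses, indexed by the sign characters $\epsilon$ of
$(F\otimes\mathbb R)^\times$:
$$\omega^\epsilon=\tfrac14\sum_\xi\epsilon(\xi)a(\xi\mathfrak d)W_\xi
=\Omega^\epsilon_{f_F}\delta^\epsilon .$$
If $F$ is imaginary, let $(x,y)\in\C\times\mathbb R_{>0}$ be the coordinates on
hyperbolic space. Take $z_1=x+iyt|\xi|/\xi$ and
$z_2=\bar x+iyt^{-1}|\xi|/\bar\xi$, and put
$$\omega^1=\sum_\xi a(\xi\mathfrak d)\int_{t=0}^\infty W_\xi=u_1(f_F)\delta^1,
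\qquad\omega^2=*\,\omega^1=u_2(f_F)\delta^2 .$$
The integral over $t$ produces the usual $K$-Bessel expansions of \cite{H94,Ur},
up to powers of $2$, $i$ and $\sqrt D$. In both cases the $\delta$'s are bases of
the corresponding rank one submodules of $H^\bullet_F$, and the displayed
equations define the periods.

To treat the two cases together, let $(\omega,\omega')$ stand for
$(\omega^\epsilon,\omega^{-\epsilon})$ with $\epsilon=(+,-)$ or $(-,+)$, or for
$(\omega^1,\omega^2)$. We write $\omega=\Omega\delta$ and
$\omega'=\Omega'\delta'$. Let $\mathcal H$ be the sign eigenspace of $H^2_F$
containing $\delta$ if $F$ is real, and let $\mathcal H=H_F^1$ otherwise. The
Hecke projector onto the $f_F$-part of $\mathcal H\otimes\C$ is
\begin{equation}\label{proj}
e_F(x)=\frac{[x,\omega']}{[\omega,\omega']}\,\omega .
\end{equation}
Let $\mathcal H_{bc}\subset\mathcal H$ be the submodule of classes all of whose
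isotypic components are base changes from $\Q$.

\subsection{The ramified primes}

We shall assume the following condition. It holds automatically if $(N,D)=1$.

\medskip
(R) For each $\ell\mid D$, the inertia group $I_\ell$ has no invariants in
$\rb\otimes\alpha$.

\medskip
This is no loss for Theorems \ref{real} and \ref{imag}. Suppose that (R) fails
at $\ell$, so that $\ell\mid N$. Let $\beta$ be the $\ell$-part of $\alpha$, and
let $f'$ be the newform attached to $f_\beta$. Then $f'$ satisfies (H), it
satisfies (R) at $\ell$, and inertia at the other primes is unaffected. Since
$f_\beta=f'_{\beta^2}$, Theorem \ref{nonvan} gives
$\Omega^+_{f'}\Omega^-_{f'}\sim\Omega_f^+\Omega_f^-$. The character
$\beta\circ N_{F/\Q}$ is unramified at all finite places, so it defines a
locally constant function $X_F\to\{\pm1\}$. Multiplication by this function
identifies the periods of $f_F$ and $f'_F$, at worst changing $\epsilon$ to
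$-\epsilon$.

\begin{lem}\label{local}
Let $g$ be a newform of weight $k$, trivial character and level $N_g$, with
$\rb_g\cong\rb$. Let $\n_g$ be the conductor of $g_F$, and let $\fl\mid\ell$.
Then $\ord_\fl(\n/\n_g)=\ord_\ell(N/N_g)$. If $\ell$ is not inert, the Euler
factors of $g_F$ at $\fl$ and of $g$ at $\ell$ are equal.
\end{lem}

\begin{proof}
This is clear unless $\ell\mid D$. If $I_\fl$ has invariants in $\rb$, then so
does $I_\ell$, by (R). In that case $\rho_g(I_\ell)$ is pro-$p$, hence equal to
$\rho_g(I_\fl)$. Base change then preserves the conductor exponent and the Euler
factor, for $g$ and for $f$. If $I_\fl$ has no invariants in $\rb$, all the Euler
factors are $1$, and the conductor exponents depend only on $\rb$.
\end{proof}

For $\beta=1$ or $\alpha$, we give $L(\Ad f\otimes\beta,s)$ the Euler factor
$(1-\beta(\ell)\ell^{-1-s})^{-1}$ if $\ell\,\|\,N$, and the factor $1$ if
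$\ell^2\mid N$. We use the same convention for $f_F$. Taking $g=f$ in the lemma,
we get, for $\chi$ of conductor $3^\nu$ with $\nu\geq2$,
\begin{equation}\label{factor}
\begin{split}
L(\Ad f_F,s)&=L(\Ad f,s)L(\Ad f\otimes\alpha,s),\\
L(f_F,\chi\circ N_{F/\Q},s)&=L(f,\chi,s)L(f_\alpha,\chi,s).
\end{split}
\end{equation}

\subsection{The classical integral formulas}

Put
$$\Lambda_1=\Gamma(k)\pi^{-k-1}L(\Ad f,1),\qquad
\Lambda_\alpha=\Gamma(k)\pi^{1-d-k}L(\Ad f\otimes\alpha,1).$$

\begin{pro}\label{integrals}
\begin{itemize}
\item[(i)] We have $[\omega_f^+,\omega_f^-]\sim\Lambda_1$.
\item[(ii)] We have $[\omega,\omega']\sim\Lambda_1\Lambda_\alpha$. For $F$ real,
this holds for all four pairs $(\omega^\epsilon,\omega^{-\epsilon})$.
\item[(iii)] There is a class $Z\in\mathcal H_{bc}$ with
$[Z,\omega']\sim\Lambda_\alpha$.
\item[(iv)] For $\chi$ as in \eqref{factor}, the number
$L(f_F,\chi\circ N_{F/\Q},1)/(\pi^2\Omega_\chi)$ is $p$-integral. Here
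$\Omega_\chi=u_1(f_F)$ if $F$ is imaginary. If $F$ is real, $\Omega_\chi$ is
$\Omega_{f_F}^{++}$ for one parity of $\chi$ and $\Omega_{f_F}^{--}$ for the
other.
\end{itemize}
\end{pro}

These formulas are known: see \cite{H81} for (i), \cite{Sh,Ur} for (ii),
\cite[\S\S3--4]{H99} for (iii) and \cite[\S8]{H94} for (iv). We recall the
computations in order to check that the constants are units.

\begin{proof}
Write $\cO_F=\Z+\Z\theta$. Let $\iota_j$ be the standard embedding of the upper
half-plane in the symmetric space of $X_F$, followed by the translation
$u(j\theta/D)$. Contracting $V$ by the pairing on $V_n$, define
$$\mathrm{Ev}(x)=\int_{Y_0(ND^2)}\ \sum_{j\bmod D}\alpha(j)\,\iota_j^*x,
\qquad x\in H^2_c(X_F,V).$$
As in \eqref{shift}, $\Gamma_0(ND^2)$ permutes the terms, multiplying $j$ by
squares. The sum over each orbit is a transfer from a finite cover, so
$\mathrm{Ev}$ takes values in $\cO$. By duality it is represented by a class in
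$H^d(X_F,V)$. Let $Z$ be the component of this class in $\mathcal H$.

On the classes of a cuspidal representation $\Pi$, $\mathrm{Ev}$ is a period
against $\alpha\circ\det$ over $\PGL_2(\Q)\backslash\PGL_2(\A_\Q)$. Such a period
vanishes unless $\Pi$ is isomorphic to its Galois conjugate \cite{HLR,Fl}, that
is, unless $\Pi$ is a base change. So $Z\in\mathcal H_{bc}$, and
$[Z,\omega']=\mathrm{Ev}(\omega')$.

The numbers in (i), (ii), (iii) are integrals of rapidly decreasing functions on
the space of level $U_0(M)$ for $\PGL_2$ over $E$, where $(E,M)$ is respectively
$(\Q,N)$, $(F,\n)$, $(\Q,ND^2)$. In (iii), the constant term involves only the
elements $\xi=m/\sqrt{\alpha(-1)D}$ with $m\in\Z$. The sum over $j$ multiplies
such a term by $\alpha(m)$ and a Gauss sum. The forms attached to $m$ and $-m$
have opposite restrictions, and this sign is cancelled by $\epsilon(-1)=-1$ or by
$\alpha(-1)=-1$.

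Up to powers of $2$, $i$ and $\sqrt D$, Rankin's method evaluates each integral
as
$$\mathrm{vol}\cdot J\cdot\lim_{s\to1}\mathcal D(s)/\zeta_E(s).$$
Here $\mathrm{vol}$ is the hyperbolic volume, $J$ is the archimedean integral,
and $\mathcal D(s)$ is respectively
$$\sum a_m^2m^{1-k-s},\qquad\sum a(\mathfrak a)^2N\mathfrak a^{1-k-s},\qquad
\sum\alpha(m)a(m\cO_F)m^{1-k-s}.$$
Let $L(s)$ be the $L$-function of $\Ad f$, $\Ad f_F$ or $\Ad f\otimes\alpha$. A
comparison of Euler factors and the volume formula give
$$\mathcal D(s)=\frac{\zeta_E(s)L(s)}{\zeta_E(2s)\prod_{v\mid M}(1+Nv^{-s})},
\qquad\mathrm{vol}\sim\pi^{-[E:\Q]}\zeta_E(2)\prod_{v\mid M}(1+Nv^{-1}).$$
So each integral is $\pi^{-[E:\Q]}JL(1)$ up to a unit.

In (i), and in (iii) for $F$ real, $J=\Gamma(k)(4\pi)^{-k}$. In (ii) for $F$
real, $J$ is the square of this number. For $F$ imaginary, the part of
$dz_1\wedge dz_2$ containing $dt$ is
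$iy\,d^\times t\wedge(t\,d\bar x+2i\,dy+t^{-1}dx)$ when $\xi>0$; the other $\xi$
follow by rotation. This gives, in (iii) and (ii) respectively,
\begin{gather*}
J=\iint y^k(t+\tfrac1t)^{k-1}e^{-2\pi y(t+1/t)}\,d^\times t\,d^\times y
=\tfrac\pi2\,\Gamma(k)(2\pi)^{-k},\\
J=2\pi\iiint y^{2k}\Bigl(\frac{(t+t')^2}{tt'}\Bigr)^{k-1}
e^{-2\pi y(t+1/t+t'+1/t')}\,d^\times t\,d^\times t'\,d^\times y
=\pi\,\Gamma(k)^2(2\pi)^{-2k}.
\end{gather*}
(Integrate first in $y$, and put $t=ab$, $t'=a/b$ in the second integral.)
Together with \eqref{factor}, this proves (i)--(iii).

For (iv), integrate the coefficient of $X_1^nX_2^n$ over the vertical modular
symbols above the points $x\in F$ of $3$-power denominator, on every component
of $X_F$. This is integral on integral classes with compact support. The term
$W_\xi$ contributes $-e^{2\pi i\,\mathrm{Tr}(\xi x)}/(4\pi^2\xi_1\xi_2)$. The
usual sum weighted by $\overline\chi\circ N_{F/\Q}$ therefore gives
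$\pi^{-2}L(f_F,\chi\circ N_{F/\Q},1)$, up to a Gauss sum and other units outside
$6D$.
\end{proof}

\subsection{The two divisibilities}

\begin{lem}\label{lift}
We have $\eta_fe_F(\mathcal H_{bc})\subset\cO\delta$.
\end{lem}

\begin{proof}
By Lemmas \ref{eta} and \ref{gen}(i), we can write $\eta_fe_f=P(T_\ell)$ in $\T$,
where $P$ is a polynomial over $\cO$ in the operators at non-inert primes
$\ell\neq p$. Choose one $\fl$ above each such $\ell$. The operator $P(T_\fl)$
preserves $\mathcal H$. It suffices to show that it equals $\eta_fe_F$ on
$\mathcal H_{bc}$.

Let $g_F$ occur in $\mathcal H_{bc}$, where $g$ is a newform of weight $k$ and
character $1$ or $\alpha$. The representations $\rb_g$ and $\rb$ agree on
$\Gamma_F$. After twisting $g$ by $\alpha$ if necessary, we have $\rb_g\cong\rb$,
and then $g$ has trivial character. By Lemma \ref{local}, $N_g$ divides $N$.

By the theory of newforms, the $g$-isotypic part of $S_k(\Gamma_0(N))$ is a
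tensor product of $\C[T_\ell]$-modules $S_\ell$. Each $S_\ell$ is determined by
$\ord_\ell(N/N_g)$ and the Euler factor of $g$. The same holds for $g_F$, with
factors $S_\fl$. By Lemma \ref{local}, $S_\fl\cong S_\ell$ when $\ell$ is not
inert.

Localizing at $\m$ keeps, for each $\ell\neq p$, the part of $S_\ell$ with
eigenvalues congruent to $a_\ell$; likewise for $\m_F$. For inert $\ell$ this
part is non-zero, by Lemma \ref{gen}(ii). So the identity $P(T_\ell)=\eta_fe_f$
can be read on the product of the localized non-inert factors: there $P$ acts by
$\eta_f$ if $g=f$, and by $0$ otherwise. The operator $P(T_\fl)$ therefore acts
by the same scalar on the $g_F$-part of $\mathcal H\otimes\C$.
\end{proof}

\begin{pro}\label{upper}
Up to a unit, $\eta_fe_F(Z)=\dfrac{\Omega}{\Omega_f^+\Omega_f^-}\,\delta$. In
particular, $\Omega/(\Omega_f^+\Omega_f^-)$ is $p$-integral.
\end{pro}

\begin{proof}
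By \eqref{proj} and Proposition \ref{integrals}, $e_F(Z)$ is $\omega/\Lambda_1$
up to a unit, and $\eta_f\sim\Lambda_1/(\Omega_f^+\Omega_f^-)$. Now apply Lemma
\ref{lift}.
\end{proof}

\begin{pro}\label{lower}
If $F$ is imaginary, $\Omega_f^+\Omega_f^-/u_1(f_F)$ is $p$-integral. If $F$ is
real, $(\Omega_f^+\Omega_f^-)^2/(\Omega_{f_F}^{++}\Omega_{f_F}^{--})$ is
$p$-integral.
\end{pro}

\begin{proof}
Apply Theorem \ref{nonvan} with $\beta=1$ and $\beta=\alpha$. By \eqref{factor},
every $\chi$ of large $3$-power conductor satisfies
$$L(f_F,\chi\circ N_{F/\Q},1)\sim\pi^2\,\Omega_f^{\chi(-1)}\Omega_f^{\alpha\chi(-1)}.$$
We conclude by Proposition \ref{integrals}(iv), using one character of each
parity when $F$ is real.
\end{proof}

\section{The period relations and the congruence ideal}\label{proofs}

\subsection{The imaginary quadratic case}

Theorem \ref{imag} follows at once from Propositions \ref{upper} and
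\ref{lower}.

\subsection{The real quadratic case}

It remains to compare the two pairs of signs.

\begin{pro}\label{signs}
We have $\Omega_{f_F}^{++}\Omega_{f_F}^{--}\sim\Omega_{f_F}^{+-}\Omega_{f_F}^{-+}$.
\end{pro}

Let $L=\bigoplus_\epsilon\cO\delta^\epsilon$ be the $f_F$-part of $H^2_F$, viewed
in \'etale cohomology. Its Poincar\'e pairing is symmetric. The non-trivial
automorphism $\sigma$ of $F$ acts on $(X_F,V)$ and induces an isometry of $L$. We
use two standard facts about Hilbert modular surfaces.

\begin{itemize}
\item[(a)] Up to semisimplification and Tate twist, the Galois representation on
$L[1/p]$ is the tensor induction of $\rho|_{\Gamma_F}$ \cite{BL}. We choose the
twist for which the pairing is invariant. Then $L/\varpi$ has the same
constituents under $\Gamma_F$ as $\rb\otimes\rb^\vee=1\oplus\Ad\rb$.
\item[(b)] For almost every split prime $(q)=\mathfrak q\mathfrak q^\sigma$, the
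reduction of the surface modulo $q$ has a partial Frobenius endomorphism
$\Phi_{\mathfrak q}$ (see \cite[Appendix]{Ne} and \cite{Di}). It divides an
abelian surface by the $\mathfrak q$-part of the kernel of Frobenius. It has
degree $q$ and commutes with the Hecke action away from $q$, so it acts on $L$ by
a similitude with unit multiplier. From the definition,
$\Phi_{\mathfrak q^\sigma}=\sigma\Phi_{\mathfrak q}\sigma^{-1}$, and
$\Phi_{\mathfrak q}\Phi_{\mathfrak q^\sigma}$ is the Frobenius endomorphism.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{signs}]
Each partial complex conjugation reverses the orientation, so $\delta^\epsilon$
pairs non-trivially only with $\delta^{-\epsilon}$. By Proposition
\ref{integrals}(ii), we must show that $[\delta^{++},\delta^{--}]$ and
$[\delta^{+-},\delta^{-+}]$ have the same valuation.

Suppose that they do not. Divide the pairing by the one of smaller valuation and
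reduce modulo $\varpi$. The quotient of $L/\varpi$ by the radical is then a
hyperbolic plane $P$. Every similitude $h$ of $L$ with unit multiplier $\nu(h)$
acts on $P$. The formula $s(h)=\det(h|P)/\nu(h)$ defines a character with values
in $\{\pm1\}$, trivial on scalars. By (b),
$$s(\Frob_{\mathfrak q})=s(\Phi_{\mathfrak q})\,s(\sigma\Phi_{\mathfrak q}\sigma^{-1})=1.$$
By Chebotarev's theorem, $\Gamma_F$ acts on $P$ through $\mathrm{SO}(P)$, hence
as a sum of characters $\mu\oplus\mu^{-1}$.

By (a), $\Ad\rb|_{\Gamma_F}$ then has a trivial constituent. This is clear if
$\mu=1$. If $\mu\neq1$, two of its constituents are $\mu$ and $\mu^{-1}$, and its
determinant is $1$. Now a tensor product of two semisimple representations of
dimension $2$ is semisimple when $p>2$ \cite{Se}. So $\rb|_{\Gamma_F}$ has a
non-scalar endomorphism, contrary to (H).
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
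By Proposition \ref{upper}, both $\Omega^{+-}_{f_F}/(\Omega_f^+\Omega_f^-)$ and
$\Omega^{-+}_{f_F}/(\Omega_f^+\Omega_f^-)$ are integral. By Propositions
\ref{lower} and \ref{signs}, so is the inverse of their product. Hence both are
units.
\end{proof}

\subsection{The base change congruence ideal}\label{cong}

Following \cite{TU}, we put
$$\eta_{f_F}=\Fitt_\cO(e_F\mathcal H/\cO\delta),\qquad
\eta_f^\sharp=\Fitt_\cO(e_F\mathcal H/e_F\mathcal H_{bc}).$$
Our Hecke algebras include the operators at primes dividing the level. Under the
minimality hypothesis of \cite{TU} these act by scalars and may be omitted.

\begin{proof}[Proof of Theorem \ref{hida}]
Since $\delta'$ is primitive, Poincar\'e duality and \eqref{proj} give
$e_F\mathcal H=[\delta,\delta']^{-1}\cO\delta$. By the period relation and
Proposition \ref{upper}, $\eta_fe_F(Z)$ generates $\cO\delta$. Together with
Lemma \ref{lift}, this gives $e_F\mathcal H_{bc}=\eta_f^{-1}\cO\delta$. Therefore
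$\eta_{f_F}=\eta_f\cdot\eta_f^\sharp$, and
$$\eta_f^\sharp\sim\frac{[\delta,\delta']}{\eta_f}
\sim\frac{\Lambda_1\Lambda_\alpha}{\Omega\,\Omega'}\cdot
\frac{\Omega_f^+\Omega_f^-}{\Lambda_1}\sim\frac{\Lambda_\alpha}{\Omega'}.$$
Finally, $\Omega'\sim\Omega_f^+\Omega_f^-$ if $F$ is real, and $\Omega'=u_2(f_F)$
if $F$ is imaginary.
\end{proof}

\end{document}
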